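\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{sthm}{Theorem}
\numberwithin{equation}{section}

\def\IC{\mathbb{C}}
\def\IV{\mathbb{V}}
\def\gf{\mathfrak{g}}
\def\tf{\mathfrak{t}}
\def\bo{\mathfrak{b}}
\def\nf{\mathfrak{n}}
\def\lf{\mathfrak{l}}
\def\zf{\mathfrak{z}}
\def\Zf{\mathfrak{Z}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\PP{\mathcal{P}}
\def\I{\mathbf{I}}
\def\bb{\mathbf{b}}
\def\uu{\mathbf{u}}
\def\dd{\mathsf{d}}
\def\Ad{\mathrm{Ad}}
\def\ch{\operatorname{ch}}
\def\Res{\operatorname{Res}}

\title{Generators and screening charges for the chiral universal centraliser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chiral universal centraliser $\I_G$ is the vertex algebra that class $\mathcal S$ assigns to a sphere with no punctures. Beem and Nair conjectured a description of it by generators inside a half-lattice vertex algebra $\Pi_G$. Furihata later constructed an embedding $\I_G\hookrightarrow\Pi_G$ and computed its image for $G={\rm SL}_2$. We determine the image for every simple group $G$, in two ways. First, at the critical level it is generated by the Feigin--Frenkel centre and the highest-weight vertex operators of any faithful representation, and we give a finite set of strong generators. This proves the conjectures of Beem and Nair on $\I_G$. Second, it is the joint kernel of explicit screening charges, whose currents are Bessel functions of the Toda potentials. The second description holds at the critical level and at every irrational level. We also prove the conjectured Poisson generation of the universal centraliser in all types.
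\end{abstract}

\section{Introduction}

The vertex algebras attached to four-dimensional $\mathcal N=2$ superconformal field theories \cite{BLL} are expected to be chiral quantisations of Higgs branches \cite{BR}. In many examples, a Darboux chart on the Higgs branch lifts to an embedding of the vertex algebra into free fields \cite{BMR}. To calculate with such an embedding one needs to know its image, either through a list of generators or as the kernel of a set of screening charges.

This paper gives both descriptions for the chiral universal centraliser $\I_G$, the vertex algebra of the unpunctured sphere in class $\mathcal S$ \cite{BPRR}. Arakawa \cite{Ara18} defined it as the two-sided Drinfel'd--Sokolov reduction of chiral differential operators on $G$. Its associated variety is the universal centraliser $\Zf_G$, which is also the Coulomb branch of a pure three-dimensional gauge theory.

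Extending work of Kostant \cite{Kos}, Beem and Nair \cite{BN} showed that a cover of the Kostant--Toda lattice is a Darboux chart on $\Zf_G$. They chiralised this chart to a half-lattice vertex algebra $\Pi_G$ and constructed a map $\beta^{ch}$ from the Feigin--Frenkel centre $\zf$ to $\Pi_G$. They conjectured that $\I_G$ is the subalgebra generated by $\beta^{ch}(\zf)$ and one vertex operator, or two for ${\rm Spin}(4n)$, and they predicted a set of strong generators \cite[Conjectures 4.2 and 4.3]{BN}. They checked this for ${\rm SL}_2$, and left the construction of screening charges as an open problem \cite[\S6.1]{BN}.

Furihata \cite{Fur}, using an idea of Frenkel and Styrkas \cite{FS}, then constructed an embedding $\I_G\hookrightarrow\Pi_G$ for all $G$ and all levels, and computed it for ${\rm SL}_2$. To our knowledge its image has not been determined in higher rank. The associated variety does not settle the question, because the conformal weights of $\I_G$ are unbounded below and the usual induction from Zhu's $C_2$ algebra does not terminate. Our main result is the following.

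\begin{sthm}
Let $G$ be any simple group and let $\bigoplus_{\lambda\in\Sigma}V_\lambda$ be any faithful representation. At the critical level, the following subalgebras of $\Pi_G$ coincide:
\begin{enumerate}
\item[(i)] the image of $\I_G$;
\item[(ii)] the subalgebra generated by $\beta^{ch}(\zf)$ and the vertex operators $e^\lambda$, $\lambda\in\Sigma$;
\item[(iii)] the joint kernel of the screening charges $Q_1,\dots,Q_{{\rm rk}\,\gf}$ defined by \eqref{eq:Q} and \eqref{eq:bessel}.
\end{enumerate}
\end{sthm}

Section \ref{sec:classical} recalls the geometry of $\Zf_G$ and states Theorem \ref{thm:poisson}. This proves the classical conjectures \cite[Conjectures 2.3 and 2.4]{BN}, which were established there for ${\rm SL}_N$. In Section \ref{sec:chiral} we make Furihata's embedding explicit enough to identify its restriction to $\zf$ with $\beta^{ch}$. Section \ref{sec:gen} proves weak and strong generation (Theorem \ref{thm:gen}). The main input is the work of Frenkel and Gaitsgory on Weyl modules \cite{FG}. In Section \ref{sec:screen} we construct the screening charges and determine their kernel, first at the critical level (Theorem \ref{thm:screen}) and then at irrational levels (Theorem \ref{thm:irr}). Section \ref{sec:conc} records what remains open, and Appendix \ref{app} contains the proof of Theorem \ref{thm:poisson}.

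\section{The universal centraliser}\label{sec:classical}

\subsection{Background and definitions}

Let $G$ be a connected complex simple group of rank $r$ and of any isogeny type, with opposite Borel subgroups $B=TN$ and $B_-=TN_-$. Write $\Lambda$ for the character lattice of $T$ and $\Lambda^+$ for the dominant characters. We identify $\gf\cong\gf^*$ and $\tf\cong\tf^*$ by the invariant form for which long roots have square length two. The simple roots are then $\alpha_i=d_i\alpha_i^\vee$, with $d_i=(\alpha_i,\alpha_i)/2$. Choose simple root vectors with $(e_i,f_i)=d_i$, and put $e=\sum e_i$ and $f=\sum f_i$.

The universal centraliser is the Hamiltonian reduction of $T^*G\cong G\times\gf$ given by
\begin{equation}\label{eq:Z}
\Zf_G=\{(g,x)\mid x\in f+\bo,\ \Ad_gx\in e+\bo_-\}/(N_-\times N)~.
\end{equation}
Let $S_f\subset f+\bo$ and $S_e\subset e+\bo_-$ be the Kostant slices. They identify $\Zf_G$ with the closed subvariety $\{x\in S_f,\ \Ad_gx\in S_e\}$ of $G\times\gf$, so functions on $G$ restrict to $\Zf_G$. We have $\IC[S_f]=\IC[\gf]^G=\IC[P_1,\dots,P_r]$.

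For $\lambda\in\Lambda^+$, let $V_\lambda$ be the irreducible representation with highest-weight vector $v_\lambda$, and let $v_\lambda^*$ be the dual weight vector. Let $E_\lambda\subset\IC[G]$ be the space of matrix coefficients of $V_\lambda$. We single out the first row and its first entry,
\begin{equation}
g_{\lambda,v}=\langle v_\lambda^*,gv\rangle\quad(v\in V_\lambda)~,\qquad X_\lambda=g_{\lambda,v_\lambda}~.
\end{equation}
Multiplying $g$ on the left by a suitable lift of the longest Weyl element gives the presentation of $\Zf_G$ by centralisers used in \cite{BN}. Our first row then becomes their bottom row.

We call a finite set $\Sigma\subset\Lambda^+$ \emph{faithful} if $E_\Sigma=\bigoplus_{\lambda\in\Sigma}E_\lambda$ generates $\IC[G]$. For simple $G$ this says that $\bigoplus_{\lambda\in\Sigma}V_\lambda$ is a faithful representation. All of these definitions, and the next subsection, apply equally to Levi subgroups of $G$.

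\subsection{The Kostant--Toda lattice and Levi subgroups}

Put $\gamma_i=e^{-\alpha_i}\in\IC[T]$. On the big cell $G^\circ=N_-TN$ define
\begin{equation}
F_i^+(n_-an)=\chi_i^+(n)~,\qquad F_i^-(n_-an)=\chi_i^-(n_-)~,\qquad F=\sum_i(F_i^++F_i^-)~.
\end{equation}
Here $\chi_i^+$ and $\chi_i^-$ are the additive characters of $N$ and $N_-$ with differentials $(f_i,\cdot)$ and $(e_i,\cdot)$. The form $dF$ is $N_-\times N$ invariant, its graph lies in the level set of \eqref{eq:Z}, and along $T$ it equals $f+\sum\gamma_ie_i$. The Kostant--Toda chart is
\begin{equation}\label{eq:KT}
T^*T\hookrightarrow\Zf_G~,\qquad (a,b)\mapsto\Big(a,\ f+b+\sum_i\gamma_i(a)e_i\Big)~.
\end{equation}
On this chart $X_\lambda=e^\lambda$. The functions $b_h=(h,b)$ satisfy $\{b_h,e^\lambda\}=(h,\lambda)e^\lambda$.

The following lemma is known \cite{Tel,Jin}. We include the argument because Section \ref{sec:emb} uses its chiral version.

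\begin{lem}\label{lem:levi}
Let $\lambda\in\Lambda^+$, and let $L$ be the Levi subgroup whose simple roots are indexed by $J=\{j\mid(\lambda,\alpha_j)=0\}$. Then $\IC[\Zf_G][X_\lambda^{-1}]=\IC[\Zf_L]$ as Poisson subalgebras of $\IC[T^*T]$.
\end{lem}

\begin{proof}
The locus $X_\lambda\neq0$ in $G$ is $U_-LU$, where $U$ and $U_-$ are the unipotent radicals of the two standard opposite parabolics with Levi $L$. The function $F'=\sum_{i\notin J}(F_i^++F_i^-)$ is regular there, and $dF'$ is $N_-\times N$ invariant. Translation by $-dF'$ is therefore an equivariant symplectomorphism of $T^*(U_-LU)$. It removes from $e$ and $f$ the terms with $i\notin J$. Reducing by $U_-\times U$ now gives $T^*L$, and the remaining reduction gives $\Zf_L$. The charts \eqref{eq:KT} match, because $F-F'$ is the function $F$ of the group $L$.
\end{proof}

\subsection{Poisson algebraic structure}

\begin{thm}\label{thm:poisson}
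Let $\Sigma$ be faithful.
\begin{enumerate}
\item[(a)] The ring $\IC[\Zf_G]$ is generated by $P_1,\dots,P_r$ and the $g_{\lambda,v}$ with $\lambda\in\Sigma$ and $v\in V_\lambda$.
\item[(b)] The Poisson algebra $\IC[\Zf_G]$ is generated by $P_1,\dots,P_r$ and the $X_\lambda$ with $\lambda\in\Sigma$.
\end{enumerate}
\end{thm}

The proof uses Section \ref{sec:gen} and is given in Appendix \ref{app}. Part (a) is closely related to the cyclicity theorem of Feigin, Frenkel and Rybnikov \cite{FFR}. A different description of the ring, by Demazure operators, was recently given by Gannon and Ginzburg \cite{GG}.

\section{The chiral universal centraliser}\label{sec:chiral}

We work at the critical level until Section \ref{sec:irr}.

\subsection{The chiral Kostant--Toda lattice}

Take currents $b_h$ and $u_h$, linear in $h\in\tf$, whose only nonzero commutators are
\begin{equation}
[b_{h,m},u_{h',n}]=m\,(h,h')\,\delta_{m+n,0}~.
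\end{equation}
Expressions such as $(b,u)$ and $(b_m,u_n)$ denote contraction with the invariant form. Let $\PP$ be the polynomial ring in the negative modes. We view it as the ring of functions of a pair $(\bb,\uu)\in\tf[[t]]\times\tf[[t]]$, by setting
\begin{equation}\label{eq:coords}
\sum_{k>0}b_{h,-k}t^{k-1}=(h,\bb(t))~,\qquad\sum_{k>0}u_{h,-k}t^{k-1}=-(h,\uu(t))~.
\end{equation}
For a current $a$, write
\begin{equation}
\EE[a](z)=\exp\Big(\sum_{k>0}\frac{a_{-k}}{k}z^k\Big)\exp\Big(-\sum_{k>0}\frac{a_k}{k}z^{-k}\Big)~.
\end{equation}
The half-lattice vertex algebra is $\Pi_G=\bigoplus_{\lambda\in\Lambda}\pi_\lambda$, where $\pi_\lambda=\PP e^\lambda$. On $\pi_\lambda$ we have $b_{h,0}=(h,\lambda)$ and $u_{h,0}=0$, and the vertex operators are
\begin{equation}\label{eq:vo}
Y(e^\lambda,z)=e^\lambda\,z^{u_{\lambda,0}}\,\EE[u_\lambda](z)~.
\end{equation}
We use the conformal vector
\begin{equation}\label{eq:omega}
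\omega=(b,u)+\partial(2b_{\rho^\vee}-u_\rho)~,
\end{equation}
which has central charge $2r+48(\rho,\rho^\vee)$. It gives $e^\lambda$ the weight $-2(\lambda,\rho^\vee)$, so each $\gamma_i$ has weight two. It follows that
\begin{equation}
\Pi_{\leqslant\lambda}=\bigoplus_{k_1,\dots,k_r\geqslant0}\pi_{\lambda-\sum k_i\alpha_i}
\end{equation}
has finite-dimensional weight spaces.

Fix a translation-invariant total order on $\Lambda$ in which the simple roots are positive. The \emph{leading term} of a nonzero vector is its nonzero component in $\pi_\lambda$ with $\lambda$ largest.

\subsection{Drinfel'd--Sokolov reduction}

Let $\DD(U)$ denote the chiral differential operators on an affine open subset $U\subset G$ \cite{AG}. This algebra contains $\IC[U]$ and commuting left and right currents. The only singular term in the product of a current and a function is a simple pole, given by the corresponding vector field. As a module for the right currents, $\DD(G)$ is induced from the $\gf[[t]]$-module $\IC[J_\infty G]$. We twist the left action by the Chevalley involution. Then $E_\lambda\cong V_\lambda\otimes V_\lambda$, with highest-weight vector $X_\lambda$.

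By definition, $\I_G$ is the BRST cohomology of $\DD(G)$ for the reduction \eqref{eq:Z}. The differential $\dd=\dd_{st}+\dd_\chi$ is the zero mode of
\begin{equation}
\mathcal Q=\mathcal Q_{st}-\sum_\alpha\chi_\alpha\psi^*_\alpha~,\qquad\mathcal Q_{st}=\sum_\alpha J^\alpha\psi_\alpha^*+(\text{cubic ghost term})~.
\end{equation}
Here $J^\alpha$ runs over the currents of $N_-\times N$, and $\chi_\alpha$ is the value of its moment map in \eqref{eq:Z}. The \emph{hatted currents} are the currents corrected by the usual ghost bilinears \cite{dBT}.

The complex is graded by \emph{energy}, for which the currents and the ghosts $\psi$ have degree one, while functions and the ghosts $\psi^*$ have degree zero. It is also graded by the \emph{biweight} $(\mu,\mu')$ under the left and right hatted Cartan currents. The conformal weight is the energy minus $(\mu+\mu',\rho^\vee)$.

Let $H$ denote one-sided reduction. Let ${\rm KL}$ be the category of graded critical-level modules on which $\gf[[t]]$ integrates to $G[[t]]$, and let $\IV_\lambda$ be the Weyl module induced from $V_\lambda$. We write $P_1,\dots,P_r$ also for the free generators of $\zf$. The quadratic generator is $S=\frac12\sum J^aJ_a$, and $S_{(1)}$ acts on $\IV_\lambda$ by $c(\lambda)=\frac12(\lambda,\lambda+2\rho)$. We use the following known results.

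\begin{enumerate}
\item[(D1)] On ${\rm KL}$, the reduction is concentrated in degree zero and is exact \cite[Proposition 2]{FG}, \cite{Ara15}. It commutes with direct limits, so the left and right reductions may be performed together or in succession.

\item[(D2)] One has $H(\IV_0)=\zf$. The module $H(\IV_\lambda)$ is generated by the class of $v_\lambda$ under the modes of $\zf$ \cite[Theorem 2]{FG}. Its character, also computed in \cite{FG}, is
\begin{equation}
m_\lambda(q)=q^{-(\lambda,\rho^\vee)}\,\frac{\prod_{\alpha>0}\big(1-q^{(\lambda+\rho,\alpha^\vee)}\big)}{\prod_{k>0}(1-q^k)^r}~.
\end{equation}

\item[(D3)] The left and right embeddings of $\zf$ in $\DD(G)$ differ by a graded automorphism $\tau$ of $\zf$ that fixes $S$ \cite{FG04}.

\item[(D4)] The vertex algebra $\I_G$ is simple, at every level \cite[\S7]{Ara18}; see also \cite{Fur}.

\item[(D5)] Each $P\in\zf$ is represented by a cocycle $P^t$ built from the hatted currents of $\bo_-$ \cite{dBT}, \cite[Chapter 15]{FBZ}. The part of $P^t$ of $T$-weight zero is the Miura transform $\overline P$, which we regard as a function of $\bb$. One has $\overline S=\frac12(b,b)-\partial b_\rho$. Every $\overline P$ is killed by the vector fields $\eta_i^0$ \cite{FF}, \cite[Chapter 8]{Fre}, where for $\lambda\in\Lambda^+$ we define
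\begin{equation}\label{eq:eta}
\eta_i^\lambda(\bb)=t^{(\lambda,\alpha_i^\vee)}\exp\Big(\int_0^t(\alpha_i^\vee,\bb)\Big)\,\alpha_i\ \in\ \tf[[t]]~.
\end{equation}
\end{enumerate}

The homomorphism $\beta^{ch}:\zf\to\Pi_G$ of \cite{BN} is a substitution in $P^t$. It sends the Cartan currents to $b_h$, the simple root currents to multiples of the $\gamma_i$, and all other currents to zero. In the normalisation of \eqref{eq:KT},
\begin{equation}\label{eq:S}
\beta^{ch}(S)=\tfrac12(b,b)-\partial b_\rho+\sum_id_i\gamma_i~.
\end{equation}
We denote this element of $\Pi_G$ by $S$ as well.

\subsection{The embedding}\label{sec:emb}

The next lemma lets us avoid all computation with the higher generators of $\zf$.

\begin{lem}\label{lem:rigid}
If $v\in\Pi_G$ is nonzero and $S_{(0)}v=0$, then the leading term of $v$ lies in $\pi_0$.
\end{lem}

\begin{proof}
Suppose the leading term lies in $\pi_\mu$. It is killed by
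\[
\overline S_{(0)}=b_{\mu,-1}+\sum_{k>0}(b_{-k-1},b_k)~.
\]
The sum lowers the degree in the variables $u_{h,-k}$. Multiplication by $b_{\mu,-1}$ preserves this degree, and is injective unless $\mu=0$.
\end{proof}

As in \cite{Fur}, the embedding comes from restriction to the big cell. We use $F$ to identify the target explicitly.

\begin{prop}\label{prop:emb}
There is a weight-preserving embedding $\iota:\I_G\to\Pi_G$ such that $\iota(X_\lambda)=e^\lambda$ for $\lambda\in\Lambda^+$ and $\iota(P)=\beta^{ch}(P)$ for $P$ in the right copy of $\zf$.
\end{prop}

\begin{proof}
Let $C^\circ$ be the BRST complex of $\DD(G^\circ)$. The $N_-\times N$ invariant functions $e^\lambda$ are $\dd_{st}$-closed. So are the right hatted Cartan currents, which have level zero. Identifying the latter with $b_h$ gives a homomorphism $\Pi_G\to H(C^\circ,\dd_{st})$.

To see that it is an isomorphism, filter $C^\circ$ by the number of currents and ghosts $\psi$. This filtration is finite at each energy. The associated graded complex is the arc space version of the classical BRST complex of
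\[
T^*G^\circ=T^*(N_-\times N)\times T^*T~.
\]
The group $N_-\times N$ acts simply transitively on the base of the first factor, so the cohomology is $\IC[J_\infty T^*T]={\rm gr}\,\Pi_G$, as required. Note that $\pi_\lambda$ has biweight $(\lambda,\lambda)$.

The derivation $F_{(0)}$ lowers the energy, so it is locally nilpotent. It preserves the conformal weight. Since $F_{(0)}J^\alpha=-\chi_\alpha$, we have $\mathcal Q=\exp(F_{(0)})\mathcal Q_{st}$. We may therefore define a homomorphism by
\[
\iota[v]=\big[\exp(-F_{(0)})\,v|_{G^\circ}\big]\in H(C^\circ,\dd_{st})=\Pi_G~.
\]
It is injective by (D4), and it sends $X_\lambda$ to $e^\lambda$.

The summands of $F$ have biweights $(-\alpha_i,0)$ and $(0,-\alpha_i)$, and a $\dd_{st}$-cocycle of non-diagonal biweight is exact. Using the representative $P^t$, we find that $\iota(P)$ lies in $\Pi_{\leqslant0}$ and has $\pi_0$-component $\overline P$. For $S$ we can also use the representative $\frac12\sum J^aJ_a$. Then $F_{(0)}S$ is exact, and
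\[
\tfrac12F_{(0)}^2S=\tfrac12(dF,dF)=\sum_id_i\gamma_i~.
\]
Hence $\iota(S)=\beta^{ch}(S)$. Since $\zf$ is commutative, $\iota(P)-\beta^{ch}(P)$ is killed by $S_{(0)}$. It has no $\pi_0$-component, so it vanishes by Lemma \ref{lem:rigid}.
\end{proof}

\section{Generators}\label{sec:gen}

\subsection{A positively graded cover}

We deal with the negative weights by writing $\I_G$ as a quotient of a positively graded vertex algebra. The idea is suggested by the ``more universal centraliser'' of \cite[\S4.4]{BN}.

Fix a faithful set $\Sigma$. Let $\widetilde\DD$ be the universal affine vertex algebra of $(\gf\oplus\gf)\ltimes E_\Sigma$. Here $E_\Sigma$ is an abelian ideal in the kernel of the bilinear form, and both copies of $\gf$ are at the critical level. The natural map $\widetilde\DD\to\DD(G)$ is surjective. By (D1), the two-sided reduction $\widetilde\I$ of $\widetilde\DD$ surjects onto $\I_G$.

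The algebra $\widetilde\DD$ has an extra grading, the \emph{charge}, which counts factors from $E_\Sigma$. Fix an integer $m>2\max_{\lambda\in\Sigma}(\lambda,\rho^\vee)$. The \emph{shifted weight} is the conformal weight plus $m$ times the charge.

\begin{lem}\label{lem:cover}
The space $H(\IV_\lambda)$ is a free $\zf$-module under the normally ordered product. It has a homogeneous basis $\hat v$ indexed by a weight basis $v$ of $V_\lambda$, where $\hat v$ equals $v$ plus hatted currents applied to vectors of higher weight. The algebra $\widetilde\I$ is strongly generated by the generators of the two copies of $\zf$ and the elements
\[
\hat v'\otimes\hat v\in H(\IV_\lambda)\otimes H(\IV_\lambda)\subset\widetilde\I~,\qquad\lambda\in\Sigma~.
\]
All of these generators have positive shifted weight.
\end{lem}

\begin{proof}
We follow the standard analysis of the complex of a universal affine vertex algebra \cite{dBT}, \cite[\S15.2]{FBZ}. The complex of $\widetilde\DD$ is the tensor product of a complex with cohomology $\IC$ and a subcomplex $C_-$. The latter is freely generated by the hatted currents of the two copies of $\bo_-$, the ghosts $\psi^*$, and $E_\Sigma$. These all have positive shifted weight. Thus $C_-$ has finite-dimensional graded pieces, and the spectral sequence with first differential $\dd_\chi$ converges.

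The differential $\dd_\chi$ kills $E_\Sigma$ and the $\psi^*$. It maps the hatted currents onto the span of the $\psi^*$, with kernel two copies of $\gf^f$. Its cohomology therefore lies in ghost number zero and is freely generated by $\gf^f\oplus\gf^f\oplus E_\Sigma$. Each generator extends to a cocycle by adding terms of higher $\rho^\vee$-weight, and any homogeneous choice of extensions strongly generates $\widetilde\I$.

The same argument applies to the one-sided complex of $\IV_\lambda$ and gives the first assertion. The elements $\hat v'\otimes\hat v$ are then extensions of a basis of $E_\lambda$.
\end{proof}

\subsection{Weak and strong generation}

Let $\hat g_{\lambda,v}\in\I_G$ be the image of $v_\lambda\otimes\hat v$. If $v$ has weight $\mu$, then $\hat g_{\lambda,v}$ has conformal weight $-(\lambda+\mu,\rho^\vee)$.

\begin{thm}\label{thm:gen}
Let $\Sigma$ be faithful.
\begin{enumerate}
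\item[(a)] $\I_G$ is strongly generated by $P_1,\dots,P_r$ and the $\hat g_{\lambda,v}$, where $\lambda\in\Sigma$ and $v$ runs over a weight basis of $V_\lambda$.
\item[(b)] $\iota(\I_G)$ is the vertex subalgebra of $\Pi_G$ generated by $\beta^{ch}(\zf)$ and the $e^\lambda$ with $\lambda\in\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\widetilde\I'$ be the quotient of $\widetilde\I$ in which the two copies of $\zf$ are identified by $\tau$. The relations are homogeneous, so $\widetilde\I'$ is still positively graded by the shifted weight. By (D3) it still surjects onto $\I_G$.

By (D2), the first factor of $H(\IV_\lambda)\otimes H(\IV_\lambda)$ is generated from $v_\lambda$ by modes of the left copy of $\zf$. In $\widetilde\I'$ these act as modes of the right copy. Hence $H(\IV_\lambda)\otimes H(\IV_\lambda)$ and $v_\lambda\otimes H(\IV_\lambda)$ have the same image in $\widetilde\I'$. By Lemma \ref{lem:cover}, this gives relations
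\begin{equation}\label{eq:row}
\hat v'\otimes\hat v=\sum_w(p_w)_{(-1)}(v_\lambda\otimes\hat w)~,\qquad p_w\in\zf~,
\end{equation}
where $w$ runs over the weight basis.

The $C_2$ algebra of $\widetilde\I'$ is therefore generated by the $P_a$ and the $v_\lambda\otimes\hat w$. In a positively graded vertex algebra, homogeneous elements that generate the $C_2$ algebra are strong generators \cite{Li}. Passing to the quotient $\I_G$ proves (a).

Applying (D2) to the second factor shows that each $\hat g_{\lambda,v}$ is obtained from $X_\lambda$ by modes of $\zf$. Part (b) now follows from (a) and Proposition \ref{prop:emb}.
\end{proof}

Conjectures 4.2 and 4.3 of \cite{BN} are the case of a faithful representation of least dimension.

\section{Screening charges}\label{sec:screen}

\subsection{Bessel screening currents}

Let $\mathcal B$ be a module over the differential operators on $T$. Then $M=\PP\otimes\mathcal B$ becomes a $\Pi_G$-module if we let $b_{h,0}$ and $e^\lambda$ act on $\mathcal B$, set
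\[
u_{h,0}=(h,\alpha_i^\vee)~,
\]
and use \eqref{eq:vo}. We call it the module induced from $\mathcal B$ with flow $\alpha_i^\vee$. Its translation operator is
\begin{equation}
\partial=\omega_{(0)}=\sum_{k\geqslant0}\big((b_{-k-1},u_k)+(u_{-k-1},b_k)\big)~.
\end{equation}
An element $s\in\mathcal B$ defines a screening charge
\begin{equation}\label{eq:Q}
Q_s:\Pi_G\to M~,\qquad Q_sv=\Res_z\,e^{z\partial}\,Y(v,-z)s~.
\end{equation}
This is the zero mode of $s$ in the square-zero extension $\Pi_G\oplus M$, so it is a derivation. Its kernel is a vertex subalgebra, and $Q_s$ commutes with the modes of every element of that kernel.

Adjoin a symbol $\ell_i=\log\gamma_i$, with $b_{h,0}\ell_i=-(h,\alpha_i)$. Let $M_i$ be induced with flow $\alpha_i^\vee$ from $\IC[T]\otimes_{\IC[\gamma_i]}\IC[[\gamma_i]][\ell_i]$. We define
\begin{equation}\label{eq:bessel}
Q_i=Q_{s_i}~,\qquad s_i=\sum_{n\geqslant0}\frac{(-\gamma_i)^n}{(n!)^2}\Big(\ell_i-2\sum_{k=1}^n\frac1k\Big)~.
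\end{equation}
For fixed $i$, put $\theta=-\frac12b_{\alpha_i^\vee}$. On functions of $\gamma_i$ the mode $\theta_0$ acts as $\gamma_i\,d/d\gamma_i$, and termwise differentiation gives
\begin{equation}\label{eq:ode}
(\theta_0^2+\gamma_i)\,s_i=0~.
\end{equation}
Thus $s_i$ is a logarithmic Bessel function of order zero in the variable $2\sqrt{\gamma_i}$.

\begin{thm}\label{thm:screen}
For every simple group $G$, the following sequence is exact:
\[
0\longrightarrow\I_G\overset{\iota}{\longrightarrow}\Pi_G\xrightarrow{\ (Q_1,\dots,Q_r)\ }\bigoplus_{i=1}^rM_i~.
\]
\end{thm}

Write $K=\bigcap_i\ker Q_i$. We first show that $K$ contains $\iota(\I_G)$. We then bound the size of $K$ and compare the bound with the size of $\I_G$.

\begin{prop}\label{prop:contain}
The algebra $K$ contains $\omega$ and $\iota(\I_G)$.
\end{prop}

\begin{proof}
Fix $i$. If $(\lambda,\alpha_i^\vee)\geqslant0$, then $Y(e^\lambda,z)s_i$ is regular, so $Q_ie^\lambda=0$. This covers all dominant $\lambda$, and also $\gamma_j$ for $j\neq i$. If $h\perp\alpha_i$, then $Q_ib_h=-b_{h,0}s_i=0$.

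Whenever $Y(v,z)s_i$ has at most a double pole,
\begin{equation}\label{eq:double}
Q_iv=\partial(v_{(1)}s_i)-v_{(0)}s_i~.
\end{equation}
Since $\alpha_i^\vee-2\rho^\vee\perp\alpha_i$, we have $\omega_{(1)}s_i=(b_{\alpha_i^\vee-2\rho^\vee,0}+1)s_i=s_i$. Hence $Q_i\omega=0$.

Next, $S$ is the sum of $d_iS_i$, where $S_i=\theta^2+\partial\theta+\gamma_i$, and an expression in the $b_h$ with $h\perp\alpha_i$ and the $\gamma_j$ with $j\ne i$. Write $u$ for the current $u_{-\alpha_i}$. On $\IC[[\gamma_i]][\ell_i]$ we have
\[
\partial=-2\theta_{-1}+u_{-1}\theta_0~,\qquad Y(\gamma_i,z)=z^{-2}(1+zu_{-1}+\cdots)\gamma_i~.
\]
Using \eqref{eq:ode} twice,
\begin{align*}
(S_i)_{(1)}s_i&=(\theta_0^2-\theta_0+\gamma_i)s_i=-\theta_0s_i~,\\
(S_i)_{(0)}s_i&=(2\theta_{-1}\theta_0+u_{-1}\gamma_i)s_i=\partial(-\theta_0s_i)~.
\end{align*}
So $Q_iS=0$ by \eqref{eq:double}.

It follows that $Q_i\iota(P)$ is killed by $S_{(0)}$ for every $P\in\zf$. Lemma \ref{lem:rigid} holds in $M_i$ with the same proof, counting $\ell_i$ along with the variables $u_{h,-k}$. It therefore suffices to show that the component of $Q_i\iota(P)$ of lattice degree zero vanishes. This component is $Q_{\ell_i}\overline P$. By Lemma \ref{lem:lead} below it equals $\eta_i^0\overline P$, which is zero by (D5).

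We have shown that $K$ contains the generators in Theorem \ref{thm:gen}(b).
\end{proof}

\subsection{Leading terms}

The difference $Q_i-Q_{\ell_i}$ strictly lowers the lattice degree. The leading term of an element of $K$ therefore lies in one of the spaces
\[
\overline K_\lambda=\pi_\lambda\cap\bigcap_i\ker Q_{\ell_i}~.
\]
We identify $\pi_\lambda$ with $\PP$, and regard $(\bb,\uu)$ as a point of the tangent bundle of $\tf[[t]]$. A vector field $\eta$ on $\tf[[t]]$ has a vertical lift and a tangent lift,
\[
\eta^{\rm v}=(0,\eta(\bb))~,\qquad\eta^{\rm t}=(\eta(\bb),D\eta(\bb)\uu)~.
\]
They satisfy $[\eta^{\rm t},\zeta^{\rm t}]=[\eta,\zeta]^{\rm t}$ and $[\eta^{\rm t},\zeta^{\rm v}]=[\eta,\zeta]^{\rm v}$.

\begin{lem}\label{lem:lead}
If $\lambda$ is not dominant, then $\overline K_\lambda=0$. If $\lambda$ is dominant and $v\in\overline K_\lambda$, then the part of $v$ of top degree in $\uu$ is killed by both lifts of every $\eta_i^\lambda$. On functions of $\bb$ alone in $\pi_0$, the operator $Q_{\ell_i}$ acts as $\eta_i^0$.
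\end{lem}

\begin{proof}
Put $n=(\lambda,\alpha_i^\vee)$ and work modulo $\epsilon^2$. The vector $\gamma_i^\epsilon=1+\epsilon\ell_i$ is a Heisenberg highest-weight vector with $b_{h,0}=-\epsilon(h,\alpha_i)$ and $u_{h,0}=(h,\alpha_i^\vee)$. For $v\in\pi_\lambda$ this gives
\begin{equation}\label{eq:leadvo}
e^{z\partial}Y(v,-z)\gamma_i^\epsilon=(-z)^n\,\gamma_i^\epsilon\,\EE[\xi](z)v~,\qquad\xi=b_{\alpha_i^\vee}-\epsilon u_{\alpha_i}~.
\end{equation}
Indeed, the two sides have the same commutators with the nonzero Heisenberg modes, and the same matrix element between highest-weight vectors. Write
\[
\Res_z z^n\EE[\xi](z)=A+\epsilon A'~.
\]
Then $Q_{\ell_i}=(-1)^n(\ell_iA+A')$, so $Q_{\ell_i}v=0$ if and only if $(A+\epsilon A')v=0$.

Give $\uu$ degree $1$, $\bb$ degree $0$ and $\epsilon$ degree $-1$. By \eqref{eq:coords}, the first exponential in $\EE[\xi]$ is multiplication by
\[
\exp\int_0^z(\alpha_i^\vee,\bb+\epsilon d_i\uu)~,
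\]
which has degree zero. For $k>0$, the operator $-\xi_k/k$ is the constant vector field $t^{k-1}(\epsilon\alpha_i,d_i^{-1}\alpha_i)$, which has degree $-1$. Expanding the second exponential therefore decomposes $A+\epsilon A'$ into pieces of degrees $0,-1,-2,\dots$. If $v$ is in the kernel, its top-degree part is killed by the first nonzero piece.

If $n<0$, the piece of degree zero is multiplication by a polynomial that is nonzero at $\epsilon=0$. This forces $v=0$. If $n\geqslant0$, that piece vanishes, and the piece of degree $-1$ is the vector field
\[
\big(\epsilon\,\eta_i^\lambda(\bb+\epsilon d_i\uu),\ d_i^{-1}\eta_i^\lambda(\bb+\epsilon d_i\uu)\big)=d_i^{-1}(\eta_i^\lambda)^{\rm v}+\epsilon\,(\eta_i^\lambda)^{\rm t}~.
\]
This proves the first two claims. On functions of $\bb$ alone, all later pieces are divisible by $\epsilon^2$, which proves the third.
\end{proof}

The next lemma is an infinitesimal form of the fact that the Miura map is a principal bundle over monodromy-free opers \cite[Lemma 2]{FG}. We give a direct proof in our conventions.

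\begin{lem}\label{lem:free}
Let $\lambda\in\Lambda^+$. The Lie algebra generated by the $\eta_i^\lambda$ contains vector fields $\eta_\alpha$, indexed by the positive roots, whose values at $\bb=0$ are linearly independent. The field $\eta_\alpha$ lowers the weight by $(\lambda+\rho,\alpha^\vee)$.
\end{lem}

\begin{proof}
Let $\check\gf$ be the Langlands dual Lie algebra, with Cartan subalgebra $\tf$ and relations $[h,\check e_i]=(h,\alpha_i^\vee)\check e_i$ and $[\check e_i,\check f_j]=\delta_{ij}\alpha_i$. Put
\[
p=\sum_it^{(\lambda,\alpha_i^\vee)}\check f_i~,\qquad\nabla_\bb=\partial_t+p-\bb~.
\]
Let $\Phi\in\check B_-[[t]]$ solve $\nabla_\bb\Phi=0$ with $\Phi(0)=1$. For $n\in\check N$ there is a unique factorisation $\Phi\,n=n(t)\,\Phi_1$ with $n(t)\in\check N[[t]]$ and $\Phi_1\in\check B_-[[t]]$. The connection $n(t)^{-1}\nabla_\bb\,n(t)$ takes values in $p+\check\bo$. It kills $\Phi_1$, so it also takes values in $\check\bo_-$. It is therefore of the form $\nabla_{\bb_1}$, and $\bb\mapsto\bb_1$ is a right action of $\check N$.

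An element $x\in\check\nf$ acts by the vector field $-[\nabla_\bb,x_+]$, where $x_+$ is the $\check\nf$-component of $\Ad_\Phi x$. For $x=\check e_i$ we have $x_+=\exp\big(\int_0^t(\alpha_i^\vee,\bb)\big)\check e_i$, and the vector field is $\eta_i^\lambda$.

Suppose $[\nabla_\bb,x_+]=0$ with $x_+\neq0$. Then the component of $x_+$ of least height commutes with $p$. This is impossible, since $p$ is a principal nilpotent over $\IC((t))$ and its centraliser lies in $\check\nf_-((t))$. As $x=x_+(0)$, the action is infinitesimally free.

Take $\eta_\alpha$ to be the vector field of the root vector for $\alpha^\vee$. Its weight is as stated, because $\eta_i^\lambda$ lowers the weight by $(\lambda,\alpha_i^\vee)+1$.
\end{proof}

\begin{prop}\label{prop:bound}
For $\lambda\in\Lambda^+$, we have $\ch\overline K_\lambda\leqslant m_\lambda(q)^2$ coefficient by coefficient.
\end{prop}

\begin{proof}
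Take the part of $v\in\overline K_\lambda$ of top degree in $\uu$, and then its part of least total polynomial degree. Both steps pass to an associated graded space, so they preserve characters. By Lemmas \ref{lem:lead} and \ref{lem:free}, the result is killed by the constant vector fields $(\eta_\alpha(0),0)$ and $(0,\eta_\alpha(0))$.

These fields are homogeneous and linearly independent. Their joint kernel is thus a polynomial ring, obtained from $\PP$ by omitting two generators of weight $(\lambda+\rho,\alpha^\vee)$ for each $\alpha>0$. Including the weight of $e^\lambda$, its character is $m_\lambda(q)^2$.
\end{proof}

\subsection{Comparison of characters}

The weight spaces of $\I_G$ are infinite-dimensional, so we refine them using $S_{(1)}$. A superscript $(c)$ denotes the generalised eigenspace of $S_{(1)}$ with eigenvalue $c$. The set $\Lambda_c=\{\lambda\in\Lambda^+\mid c(\lambda)=c\}$ is finite. The next lemma is a blockwise version, for the sphere, of the class $\mathcal S$ character formula of \cite{Ara18}.

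\begin{lem}\label{lem:char}
We have $\ch\I_G^{(c)}=\sum_{\lambda\in\Lambda_c}m_\lambda(q)^2$.
\end{lem}

\begin{proof}
Filter $\IC[J_\infty G]$ by energy. This gives $\DD(G)$ a filtration that is stable under the right currents and the left action of $G$, and whose quotients are sums of Weyl modules. By the Peter--Weyl theorem, the multiplicity space of $\IV_\lambda$ is $V_\lambda\otimes{\rm Sym}(t^{-1}\gf[t^{-1}])$. This has the graded $G$-character of $\IV_\lambda$.

It follows that $\DD(G)=\bigoplus_c\DD(G)^{(c)}$. It also follows that the right reduction of $\DD(G)^{(c)}$ has graded $G$-character $\sum_{\lambda\in\Lambda_c}m_\lambda(q)\ch\IV_\lambda$. By (D3), the left currents make this reduction an object of the following category $\mathcal C$: modules in ${\rm KL}$ that are bounded below, have finite-dimensional graded pieces, and on which $S_{(1)}-c$ is locally nilpotent.

It remains to show that, for $M\in\mathcal C$, one obtains $\ch H(M)$ from the $G$-character of $M$ by replacing each $\ch\IV_\lambda$ with $m_\lambda(q)$. Let $M_n$ be the lowest graded piece of $M$. It is a sum of modules $V_\lambda$ with $\lambda\in\Lambda_c$. The map to $M$ from the corresponding sum of Weyl modules has kernel and cokernel in $\mathcal C$, and both start in degree greater than $n$.

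Iterating on cokernels filters $M$ by quotients of Weyl modules. So $H(M)$ has finite-dimensional graded pieces and starts in degree at least $n-\max_{\Lambda_c}(\lambda,\rho^\vee)$. Iterating on both kernels and cokernels expresses the class of $M$ through Weyl modules and modules that start in arbitrarily high degree. The claim now follows from (D1) and (D2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:screen}]
By Proposition \ref{prop:contain}, $K$ is graded by weight and is stable under $S_{(1)}$. This operator preserves the finite-dimensional weight spaces of each $\Pi_{\leqslant\lambda}$, so $K=\bigoplus_cK^{(c)}$.

On $\pi_\lambda$ we have $\overline S_{(1)}=c(\lambda)+\sum_{k>0}(b_{-k},b_k)$, and the sum is locally nilpotent. Together with Lemma \ref{lem:lead}, this shows that the leading term of an element of $K^{(c)}$ lies in $\overline K_\lambda$ for some $\lambda\in\Lambda_c$. Proposition \ref{prop:bound} and Lemma \ref{lem:char} give
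\[
\ch K^{(c)}\leqslant\sum_{\lambda\in\Lambda_c}m_\lambda(q)^2=\ch\I_G^{(c)}~.
\]
Since $\iota$ embeds $\I_G^{(c)}$ in $K^{(c)}$, it maps onto $K^{(c)}$.
\end{proof}

In particular, the conformal vector \eqref{eq:omega} lies in $\iota(\I_G)$ for every $G$.

\subsection{Example in rank one}

For $G={\rm SL}_2$, our $\theta$ is the current called $b$ in \cite{BN}. Theorem \ref{thm:gen} returns the strong generators found there,
\[
S=\theta^2+\partial\theta+\gamma~,\qquad X=\gamma^{-1/2}~,\qquad Y=-\theta X~.
\]
The weight-two part of $\Pi_{\leqslant0}$ has basis $S,\omega,\partial u,\partial\theta,u^2,\gamma$, where $u=u_{-\alpha}$. From \eqref{eq:double},
\begin{align*}
Q(\partial u)&=(-4\theta_{-1}+2u_{-1}\theta_0)s~,&Q(\partial\theta)&=(2\theta_{-1}\theta_0+u_{-1}\gamma)s~,\\
Q(u^2)&=2Q(\partial u)+4u_{-1}s~,&Q(\gamma)&=(-2\theta_{-1}\gamma+u_{-1}\gamma\theta_0)s~.
\end{align*}
These four vectors are linearly independent. The kernel on this space is thus spanned by $S$ and $\omega$, in agreement with $m_0(q)^2=1+2q^2+\cdots$.

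\subsection{Irrational levels}\label{sec:irr}

Let $\kappa\in\IC\setminus\mathbb Q$. Let $\I_G^\kappa$ be the chiral universal centraliser for which the right and left currents have levels $\kappa-h^\vee$ and $-\kappa-h^\vee$. It contains the principal $\mathcal W$-algebras $\mathcal W^+$ and $\mathcal W^-$ of these levels.

Put $\kappa_i=\kappa/d_i$. Let $s_i^\pm\in\gamma_i^{\mp\kappa_i/2}(1+\gamma_i\IC[[\gamma_i]])$ be the solutions of
\begin{equation}\label{eq:odek}
(\theta_0^2+\gamma_i-\kappa_i^2/4)\,s=0~.
\end{equation}
They are multiples of the Bessel functions $J_{\mp\kappa_i}(2\sqrt{\gamma_i})$. Let $Q_i^\pm$ be their screening charges \eqref{eq:Q}, again with flow $\alpha_i^\vee$.

\begin{thm}\label{thm:irr}
For irrational $\kappa$, restriction to the big cell identifies $\I_G^\kappa$ with the subalgebra $\bigcap_i(\ker Q_i^+\cap\ker Q_i^-)$ of $\Pi_G$.
\end{thm}

\begin{proof}
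The currents $b^\pm=b\pm\frac\kappa2u$ commute with each other and have levels $\pm\kappa$. Accordingly $\pi_\lambda=\pi_\lambda^+\otimes\pi_\lambda^-$. By \eqref{eq:leadvo} with $\epsilon=\mp\kappa_i/2$, the leading part of $Q_i^\pm$ is, up to sign,
\[
\overline Q_i^\pm=\Res_z z^{(\lambda,\alpha_i^\vee)}\EE[b^\pm_{\alpha_i^\vee}](z)~.
\]
This is the screening operator of the Langlands dual of $\mathcal W^\pm$. We use two known results.
\begin{itemize}
\item One has $\I_G^\kappa=\bigoplus_{\lambda\in\Lambda^+}T_\lambda^+\otimes T_\lambda^-$, where $T_\lambda^\pm$ is the reduction of the Weyl module \cite{AG,Zhu,Fur}.
\item For $\lambda\in\Lambda^+$, the $\mathcal W^\pm$-module $T_\lambda^\pm$ is irreducible and is the joint kernel of the $\overline Q_i^\pm$ on $\pi_\lambda^\pm$ \cite[Theorems 2.2, 2.3 and \S3]{AF}.
\end{itemize}

\emph{The embedding.} The construction in Proposition \ref{prop:emb} applies once the right hatted Cartan currents are identified with $b^+$. The left ones commute with these and give $e^\lambda$ the charge $\lambda$, so their classes are $b^-$. As before, $\iota(X_\lambda)=e^\lambda$, and $\iota(\mathcal W^\pm)\subset\Pi_{\leqslant0}$ with $\pi_0$-component the Miura map in $b^\pm$. The same computation of $F_{(0)}^2$ shows that $\pm\kappa$ times the conformal vector of $\mathcal W^\pm$ maps to
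\[
S^\pm=\tfrac12(b^\pm,b^\pm)-\partial b^\pm_{\rho\mp\kappa\rho^\vee}+\sum_jd_j\gamma_j~.
\]
Note that $S^+-S^-=\kappa\omega$.

\emph{The image is screened.} Let $s=s_i^\pm$ and $Q=Q_i^\pm$. As before, $Q$ kills $\omega$ and the $e^\lambda$ with $\lambda$ dominant. The role of $S_i$ is now played by
\[
S_i^+=(\theta^+)^2+(1-\kappa_i)\partial\theta^++\gamma_i~,\qquad\theta^+=\theta+\tfrac{\kappa_i}4u_{-\alpha_i}~.
\]
Since $\theta_0^+=\theta_0-\kappa_i/2$, equation \eqref{eq:odek} gives $(S_i^+)_{(1)}s=-\theta_0^+s$ and $(S_i^+)_{(0)}s=\partial(-\theta_0^+s)$. So $Q$ kills $S^+$, and hence also $S^-$.

For $P\in\mathcal W^+$, the vector $Q\iota(P)$ is therefore killed by $S^-_{(0)}$. Suppose it has a leading term, in the Fock module generated by $e^\mu\gamma_i^{\mp\kappa_i/2}$. There $b_0^-$ has the eigenvalue $\nu=\mu$ if $Q=Q_i^+$, and $\nu=\mu-\kappa\alpha_i^\vee\neq0$ if $Q=Q_i^-$. The leading part of $S^-_{(0)}$ is $b^-_{\nu,-1}$ plus terms that preserve the number of oscillators, so $\nu=0$. This leaves only $Q=Q_i^+$ and $\mu=0$. But that component is $\overline Q_i^+$ applied to the Miura transform of $P$, which vanishes. Hence $Q\iota(P)=0$.

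The same argument applies to $\mathcal W^-$. By irreducibility, $\mathcal W^\pm$ and the $X_\lambda$ generate $\I_G^\kappa$, so $Q$ kills $\iota(\I_G^\kappa)$.

\emph{Every screened vector is in the image.} Suppose first that $n=(\lambda,\alpha_i^\vee)<0$. The rank-one factor of $\pi_\lambda^+$ in the direction $\alpha_i$ is a Virasoro Fock module of highest weight $h_{n+1,1}$, where
\[
h_{a,b}=\frac{(a-b\kappa_i)^2-(1-\kappa_i)^2}{4\kappa_i}~.
\]
As $\kappa_i$ is irrational, this is not equal to $h_{a,b}$ for any integers $a,b\geqslant1$. The module is thus irreducible, by the Kac determinant formula. The operator $\overline Q_i^+$ acts only on this factor, intertwines the Virasoro action, and does not kill $e^\lambda$. So it is injective on $\pi_\lambda^+$.

The joint kernel of the $Q_i^\pm$ is graded, since it contains $\omega$. By the above, the leading term of a homogeneous vector in it lies in $T_\lambda^+\otimes T_\lambda^-\subset\pi_\lambda$ for some dominant $\lambda$. This module is generated by $e^\lambda$, so an element of $\iota(\I_G^\kappa)\cap\Pi_{\leqslant\lambda}$ has the same leading term. Subtract it and repeat. The process stops, because each $\Pi_{\leqslant\lambda}$ has finite-dimensional weight spaces.
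\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{The geometry of the screening charges}

In Friedan--Martinec--Shenker bosonisation \cite{FMS}, a screening charge detects poles at the point that is removed from $\IC$ to obtain $\IC^\times$. The $Q_i$ may be viewed as analogues for the divisors that are removed from $\Zf_G$ to obtain the Kostant--Toda chart. For ${\rm SL}_2$ the removed locus is $X=0$, $Y^2+1=0$. On the chart $Y^2+1=\gamma^{-1}(\theta^2+\gamma)$, and the second factor is the symbol of the Bessel operator in \eqref{eq:ode}.

\subsection{Open questions}

We have not determined the kernel at rational $\kappa\neq0$. Equation \eqref{eq:odek} still defines screening charges there, but their leading parts can have larger kernels, and our bound is lost. We have also not treated the punctured spheres of \cite[\S5]{BN}. Finally, it is natural to ask whether the sequence of Theorem \ref{thm:screen} extends to a resolution of $\I_G$ by $\Pi_G$-modules with larger flows.

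\appendix

\section{Proof of Theorem \ref{thm:poisson}}\label{app}

We prove the theorem for $G$ and all of its Levi subgroups together. In this appendix $G$ denotes any one of these groups. Let $A\subset\IC[\Zf_G]$ be the Poisson subalgebra generated by $\IC[\gf]^G$ and the $X_\lambda$ with $\lambda\in\Sigma$.

\subsection{Ring generators}

We claim that, on $\Zf_G$, every element of $E_\lambda$ is a $\IC[\gf]^G$-linear combination of the $g_{\lambda,v}$.

Suppose first that $G$ is simple. Given a BRST cocycle, take its image in the $C_2$ algebra, set the ghosts to zero, and restrict to the slices. This defines a map $\I_G\to\IC[\Zf_G]$ that takes normally ordered products to products. Currents restrict to elements of $\IC[\gf]^G$. By Lemma \ref{lem:cover}, the images of the $\hat v'\otimes\hat v$ are therefore related to a basis of $E_\lambda$ by a unitriangular matrix over $\IC[\gf]^G$. The same holds for the $\hat g_{\lambda,v}$ and the $g_{\lambda,v}$. The claim now follows from \eqref{eq:row}, applied to any faithful set containing $\lambda$.

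A Levi subgroup has a finite central cover that is a product of a torus and simple groups. The claim passes to products and to finite central quotients, so it holds in general. Since $\Zf_G$ is closed in $G\times S_f$ and $E_\Sigma$ generates $\IC[G]$, part (a) follows.

\subsection{Finiteness}

The Hamiltonian flow of $P\in\IC[\gf]^G$ sends $(g,x)$ to $(g\exp(\epsilon\nabla P(x)),x)$. For $x\in S_f$, the gradients $\nabla P(x)$ span the abelian centraliser $\gf_x$. The iterated brackets of the $P_a$ with $X_\lambda$ are therefore the functions
\begin{equation}\label{eq:derivs}
\langle v_\lambda^*,\,g\,y(x)v_\lambda\rangle~,
\end{equation}
where $y$ is a product of gradients. Let $\mathcal K\subset V_\lambda^*$ be the cone over the closed orbit $G[v_\lambda^*]$.

\begin{lem}\label{lem:base}
If $x\in S_f$ and $\phi\in\mathcal K$ vanishes on $U(\gf_x)v_\lambda$, then $\phi=0$.
\end{lem}

\begin{proof}
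Otherwise such $\phi$ form a nonempty closed subset of the projective variety $G[v_\lambda^*]$. It is stable under the identity component of $G_x$, so it contains a fixed point $[\phi]$. The stabiliser of $[\phi]$ is parabolic, and its Lie algebra contains a Borel subalgebra $\bo'\ni x$.

As is well known (see, \emph{e.g.}, \cite{Jin}), $\bo'$ must be opposite to $\bo$. Indeed, write $\bo'=\Ad_{nw}\bo$ with $n\in N$ and $w$ in the Weyl group. Then $\Ad_w\bo$ meets $f+\bo$, so it contains every $f_i$, and $w$ is the longest element.

It follows that $V_\lambda=U(\bo')v_\lambda$. But $\ker\phi$ is $\bo'$-stable and contains $v_\lambda$, a contradiction.
\end{proof}

By the lemma, the functions $\langle\phi,y(x)v_\lambda\rangle$ on $S_f\times\mathcal K$ vanish together only at $\phi=0$. They are linear in $\phi$, so $\IC[S_f\times\mathcal K]$ is finite over the $\IC[S_f]$-algebra that they generate. Pulling back along $(g,x)\mapsto(x,v_\lambda^*\circ g)$ shows that the $g_{\lambda,v}$ are integral over $A$. By part (a), $\IC[\Zf_G]$ is a finite $A$-module. The lemma also shows that, for each $\lambda$, the functions \eqref{eq:derivs} have no common zero on $\Zf_G$.

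\subsection{Induction on the semisimple rank}

Part (b) is clear for $G=T$. Otherwise choose a non-central $\lambda\in\Sigma$, and let $J$ and $L\neq G$ be as in Lemma \ref{lem:levi}. We first show that the Poisson subalgebra $A'=A[X_\lambda^{-1}]$ is all of $\IC[\Zf_L]$. We work in $\IC[T^*T]$.

The operator $X_\lambda^{-1}\{\cdot,X_\lambda\}$ preserves $A'$. It is the derivative $\partial_\lambda$ in the variable $b$ along $\lambda$. Applying it to $S=\frac12(b,b)+\sum d_i\gamma_i$ gives $b_\lambda\in A'$. Hence $A'$ is a sum of eigenspaces of $\{b_\lambda,\cdot\}$. The component of $P(f+b+\sum\gamma_ie_i)$ with eigenvalue zero is obtained by setting $\gamma_i=0$ for $i\notin J$. It is the function on $\Zf_L$ defined by $P|_\lf\in\IC[\lf]^L$. Thus $A'$ contains all of the $\partial_\lambda^k(P_a|_\lf)$.

These elements generate $\IC[\lf]^L=\IC[\tf]^{W_J}$. To see this, note that $W_J$ is the stabiliser of $\lambda$ in the Weyl group $W$, so $\tf/W_J\to\tf/W$ is \'etale at $\lambda$. The functions $P_a(\lambda+\cdot)-P_a(\lambda)$ therefore span the cotangent space of $\tf/W_J$ at the origin. So do their homogeneous components, which are the nonconstant $\partial_\lambda^kP_a/k!$. The graded Nakayama lemma gives the claim.

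In particular, $A'$ contains $b_h$ for every $h$ in the centre of $\lf$. The roots $\alpha_i$ with $i\notin J$ restrict to distinct nonzero functionals on this centre. Decomposing $S$ under these $\{b_h,\cdot\}$ shows that $\gamma_i\in A'$ for $i\notin J$. So $A'$ contains $e^\mu$ for every $\mu$ in the set of $L$-dominant weights
\[
\Sigma_L=\Sigma\cup\{-\alpha_i\mid i\notin J\}~.
\]

This set is faithful for $L$. Indeed, ${\rm Lie}\,U_-$ is generated by the irreducible $L$-modules of highest weights $-\alpha_i$, $i\notin J$. For $\mu\in\Sigma$, the module $V_\mu$ is generated under ${\rm Lie}\,U_-$ by the irreducible $L$-module of highest weight $\mu$. Hence the algebra generated by the matrix coefficients for $\Sigma_L$ contains $E_\Sigma|_L$, and this generates $\IC[L]$. By induction and Lemma \ref{lem:levi},
\[
A[X_\lambda^{-1}]=\IC[\Zf_L]=\IC[\Zf_G][X_\lambda^{-1}]~.
\]

Finally, consider the conductor $\mathfrak c=\{a\mid a\,\IC[\Zf_G]\subset A\}$, which is an ideal of $\IC[\Zf_G]$. Since $\IC[\Zf_G]$ is finite over $A$, it contains a power of $X_\lambda$. It is stable under the derivations $\{P_a,\cdot\}$, and so is its radical. The radical therefore contains all of the functions \eqref{eq:derivs}. These have no common zero, so $1\in\mathfrak c$ and $A=\IC[\Zf_G]$. \qed

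\end{document}
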